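\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumitem,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hspace{\stretch{1}}$\blacksquare$\medskip}

\begin{document}
\title{A Universally Optimal Pattern for the Muffin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a three-matrix division and assignment problem (3M-DAP), supplies are cut into pieces and shared among two kinds of demands so as to maximize the smallest piece. Chatwin solved these problems, and with them the muffin problem, under the condition that all rows of each matrix have the same prescribed sum. We remove this condition. Label the two demand matrices in order of mean piece size. We show that one cutting pattern, built from the dimensions of the matrices alone, dominates all others: any filling of the matrices, with arbitrary row sums, can be replaced by a filling of this pattern whose smallest piece is no smaller and whose row sums in each matrix are majorized by the old ones. Constant row sums give Chatwin's theorem. We also obtain a formula for the optimal value when the row sums have tolerances, and reduce the time to solve a 3M-DAP from $O(n\log\log n)$ to $\Theta(n)$, where $n$ is the number of pieces. With more muffins than students, we find, for any prescribed minimum piece size, an allocation that is fairest under every convex measure of inequality at once.
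\end{abstract}

\section{Introduction}

The muffin problem concerns $m$ unit muffins and $s$ students. The muffins are cut up and handed out so that every share equals $m/s$, and $f(m,s)$ denotes the largest possible size of the smallest piece. Chatwin (2019) placed this question in a wider class, the three-matrix division and assignment problems (3M-DAPs). There the rows of a matrix $T$ are the supplies, the rows of matrices $U$ and $V$ are the demands, the entries are the pieces, and each matrix has one prescribed row sum. His main theorem is that a recursive algorithm solves every 3M-DAP optimally. He bounds its running time by $O(n_t\log\log n_t)$, where $n_t$ is the number of pieces.

That theorem does not apply once the row sums may vary. For instance, $f(11,5)=13/30$. If we insist on pieces of size at least $0.45$, the five shares cannot be equal, and we may ask how nearly equal they can be. One might expect the best \emph{pattern}, meaning the record of which supply gives a piece to which demand, to depend on the required piece size and on how inequality is measured. We show that it depends on neither. We define a canonical pattern $G^*$ from the dimensions of the matrices and prove the following.
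\begin{enumerate}
\item Take any filling of the matrices in which the mean piece of $U$ is at most that of $V$. Some filling of $G^*$ has a smallest piece at least as large and has, in each of the three matrices, row sums majorized by the given ones (Theorem \ref{thm:main}). The optimality of the recursion for 3M-DAPs is the special case of constant row sums.
\item When the row sums are only required to lie in intervals, the largest smallest piece is given by an explicit formula (Corollary \ref{cor:tol}).
\item Every 3M-DAP can be solved in time $\Theta(n_t)$, which is the size of the output (Theorem \ref{thm:time}).
\item Let $m>s$ and fix a minimum piece size. Among all allocations, with no constraint on the numbers of pieces, there is one whose vector of shares is majorized by that of every other. We determine these shares explicitly (Theorem \ref{thm:muffin}).
\end{enumerate}
The first, second and fourth results rest on an extremal property of $G^*$. Among all bipartite multigraphs with its degrees, it minimizes the maximum weight of an independent set, for a whole half-space of weights simultaneously (Theorem \ref{thm:alpha}). Our proofs do not use Chatwin's theorem.

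\subsection{History of the Problem}

Alan Frank posed the muffin problem in 2009. Cui et al.\ (2018) proved that $f(m,s)\ge 1/3$ for $m>s$, and Gasarch et al.\ (2020) collect many methods for bounding $f$. Scott Huddleston found a recursive algorithm in 2010. Chatwin (2019) found essentially the same algorithm independently, extended it to 3M-DAPs, and proved it optimal. To our knowledge his is the strongest previous result.

The reduction of dimensions and row sums in \S\ref{sec:rec} is that of Huddleston and Chatwin, and our chains are Chatwin's $b$-pairs. We replace his treatment of the last level by the classical north-west corner rule. Our contributions are the optimality of the resulting pattern for arbitrary row sums, the certificates of \S\ref{sec:lower} that prove it, and the consequences listed above.

Several other ideas have precedents. Contracting a chain to one weighted vertex resembles the folding rules for vertex cover (Chen et al., 2001). On a \emph{fixed} network, the existence of a most nearly equal flow goes back to Megiddo (1974) and Fujishige (1980); see Frank and Murota (2018) for the connection with majorization. Here we must optimize over the network too. Choosing a sparse bipartite graph before its demands are known is the subject of process flexibility (Jordan and Graves, 1995; Simchi-Levi and Wei, 2012). When every row has two pieces, patterns are unions of cyclic words, and our result is akin to the extremal property of balanced sequences found by Hajek (1985).

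\subsection{Preliminaries}

Write $z^+=\max\{z,0\}$. A vector $p$ is \emph{majorized} by $q$, written $p\prec q$, if it is a convex combination of rearrangements of $q$. For vectors of equal length and equal sum, this is equivalent to $\sum\phi(p_i)\le\sum\phi(q_i)$ for all convex $\phi$. It is also equivalent to $\sum(z-p_i)^+\le\sum(z-q_i)^+$ for all real $z$ (Marshall et al., 2011).

All graphs are bipartite and may have parallel edges. The two sides are called \emph{sources} and \emph{sinks}, and $\Gamma(A)$ is the set of neighbors of $A$. For real vertex weights $w$, let $\alpha(G,w)$ be the largest total weight of an independent set of $G$, the empty set included. We use the following standard case of the circulation theorem of Hoffman (1960).

\begin{theorem}\label{thm:hoff}
Let $\ell\le g$ be real functions on the vertices of $G$, with $g\ge0$. There are nonnegative edge values whose sum at each vertex lies between $\ell$ and $g$ if and only if $\ell(A)\le g(\Gamma(A))$ for every set $A$ of sources and every set $A$ of sinks.
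\end{theorem}

In particular, suppose $w\ge0$ has the same total $S$ on both sides. Then nonnegative edge values with vertex sums exactly $w$ exist if and only if $\alpha(G,w)\le S$.

\section{Three-Matrix Problems, Shapes, and Patterns}

We separate the dimensions of a 3M-DAP from its row sums. The conditions on the dimensions are exactly Chatwin's.

\begin{definition}
A \emph{shape} $\sigma$ consists of integers $t,u\ge2$, $v\ge1$, $s_t,s_u\ge1$ and $s_v\ge0$ with $ts_t=us_u+vs_v$, and with $s_v\le(t-2)s_t$ if $v=1$. Put $n_t=ts_t$, $n_u=us_u$ and $n_v=vs_v$.

A \emph{pattern} of shape $\sigma$ is a graph with $s_t$ sources of degree $t$ (the $T$-rows), $s_u$ sinks of degree $u$ (the $U$-rows), and $s_v$ sinks of degree $v$ (the $V$-rows). A \emph{filling} is a pattern with a real number, called a \emph{piece}, on each edge. The \emph{row sum} of a vertex is the sum of its pieces.
\end{definition}

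\begin{definition}
A \emph{weight vector} $w=(a,b,c)\in\mathbb{R}^3$ gives weights $a$, $b$, $c$ to the $T$-, $U$-, $V$-rows, respectively. Put
\[
 S(w)=s_ta,\qquad D(w)=s_ub+s_vc,\qquad w[k]=c+k(b-c)\quad(k\in\mathbb{Z}).
\]
Call $w$ \emph{balanced} if $S=D$, and \emph{oriented} if $b/u\le c/v$. Write $\omega=(t,u,v)$.
\end{definition}

A 3M-DAP $P$ is a shape together with a balanced, oriented vector $x=(x_t,x_u,x_v)$. (Chatwin also takes $x$ rational and the inequality strict.) Its feasible solutions are the fillings with row sums $x$, and $f(P)$ is the maximum of the smallest piece. Note that $x_u/u\le x_t/t\le x_v/v$. Subtracting $\theta$ from every piece replaces $x$ by $x-\theta\omega$, which is again balanced and oriented.

A filling is \emph{oriented} if $s_v=0$ or the mean piece in the $U$-rows is at most the mean piece in the $V$-rows. When $v\ge2$ this can always be arranged by exchanging the names $U$ and $V$.

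\section{A Recursive Construction}\label{sec:rec}

\subsection{Reducing a shape}

Call $\sigma$ \emph{terminal} if $s_v=0$ or $s_t\le(v-1)s_v$. Otherwise put
\[
 r=s_t-(v-1)s_v,\qquad h=\lceil s_v/r\rceil-1,\qquad d=(v-1)t-v,
\]
and define the \emph{reduced shape} $\sigma'$ by
\begin{align*}
 t'&=u, & u'&=t+(h+1)d, & v'&=t+hd,\\
 s_t'&=s_u, & s_u'&=s_v-hr, & s_v'&=r-s_u'.
\end{align*}
Then $1\le s_u'\le r$ and $u's_u'+v's_v'=tr+ds_v=n_u$. If $v\ge2$, then $d\ge0$ and $u'\ge v'\ge t$. If $v=1$, then $d=-1$ and $h+1\le t-2$, so $v'>u'\ge2$. Thus $\sigma'$ is a shape, and $v'\ge2$ in all cases.

Because $n_t'=n_u<n_t$, repeated reduction gives shapes $\sigma_0=\sigma,\sigma_1,\dots,\sigma_N$ with $\sigma_N$ terminal. A subscript $i$ will indicate a quantity at level $i$.

\subsection{Reducing a weight vector}

For nonterminal $\sigma$ and $w=(a,b,c)$, put $e=c-(v-1)a$ and define
\[
 w'=(a',b',c')=\bigl(b,\ a-(h+1)e,\ a-he\bigr).
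\]
This is a linear bijection, and it takes $\omega$ to $\omega'$. We call $w$ the \emph{lift} of $w'$; it is recovered from $e=c'-b'$, $a=c'+he$, $b=a'$. Direct substitution gives
\begin{gather}
 S'=D-s_vc,\qquad D'=S-s_vc,\label{eq:tot}\\
 u'c'-v'b'=tc-va,\qquad v'a-tc'=h(tc-va),\label{eq:det}\\
 w'[k-h]=a-ke=\bigl((v-1)k+1\bigr)a-kc,\qquad \omega'[k-h]=t+kd.\label{eq:idx}
\end{gather}
In particular, the reduction of a balanced, oriented vector is balanced and oriented. Let $w_i=(a_i,b_i,c_i)$ be the result of $i$ reductions, and define
\[
 L_i(w)=\sum_{j=0}^i s_{v,j}c_j\quad(-1\le i\le N),\qquad
 M(w)=\max\{S,D,L_{-1},L_0,\dots,L_N\},
\]
so that $L_{-1}=0$. By \eqref{eq:tot}, $M\ge s_vc+M'$ for nonterminal $\sigma$, and
\begin{equation}\label{eq:alt}
 \{L_{i-1}+S_i,\ L_{i-1}+D_i\}=\{S,D\}\qquad(0\le i\le N).
\end{equation}
Hence, for balanced $w$,
\begin{equation}\label{eq:bal}
 L_i=S-s_{u,i}b_i\qquad(0\le i\le N).
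\end{equation}

\subsection{The canonical pattern}

A \emph{$k$-chain} has $T$-rows numbered $0,\dots,(v-1)k$ and $V$-rows numbered $1,\dots,k$. The $j$th $V$-row is joined to the $T$-rows numbered $(v-1)(j-1),\dots,(v-1)j$. It is a tree, and its $T$-rows have $t+kd$ unused places in total. The canonical pattern $G^*=G^*(\sigma)$ is built as follows. Arbitrary choices may be made in any way, and are then fixed.
\begin{enumerate}
\item If $s_v=0$, take any pattern.
\item If $s_t\le(v-1)s_v$, divide $[0,s_ts_v]$ into $s_t$ intervals of length $s_v$, one for each $T$-row, and also into $s_v$ intervals of length $s_t$, one for each $V$-row. Join two rows when their intervals overlap in positive length. Call the resulting forest the \emph{staircase}. Complete it arbitrarily to a pattern.
\item Otherwise, take $G^*(\sigma')$ and regard its sources as the $U$-rows. Replace each $U'$-row by an $(h+1)$-chain and each $V'$-row by an $h$-chain, attaching the edges of that row to the unused places of the chain.
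\end{enumerate}
In step 2 we have $v\ge2$. In the staircase a $V$-row has degree at most $\lceil s_t/s_v\rceil+1\le v$, and a $T$-row has degree at most $\lceil s_v/s_t\rceil+1\le t$, because $s_v/s_t<t/2\le t-1$. So the completion is possible. In step 3 the $r$ chains contain $hr+s_u'=s_v$ rows of $V$ and $(v-1)s_v+r=s_t$ rows of $T$, as required.

\subsection{Sketch of strategy}

By Theorem \ref{thm:hoff}, heavy independent sets are what prevent a pattern from carrying given row sums. We show in \S\ref{sec:lower} that every pattern has an independent set of weight at least $M(w)$. We show in \S\ref{sec:upper} that $G^*$ has none heavier when $w$ is oriented. A separation argument in \S\ref{sec:opt} then passes from constant weights to arbitrary row sums.

\section{Lower Bounds for Arbitrary Patterns}\label{sec:lower}

In an arbitrary pattern the components formed by $T$ and $V$ may have any size. Contracting them yields more than two kinds of sink, so the induction must run over a wider class of graphs.

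\begin{definition}
A \emph{loose pattern} for $\sigma$ has any number of sources, each of degree at most $t$, and any number of sinks. Each sink carries an integer \emph{index} $k$ and has degree at most $\omega[k]$. A weight vector $w$ gives weight $a$ to each source and $w[k]$ to each sink of index $k$. Sinks of index $0$ and $1$ are called $V$-rows and $U$-rows.
\end{definition}

\begin{definition}
A pair of weight vectors $X=(a_X,b_X,c_X)$, $Y=(a_Y,b_Y,c_Y)$ is a \emph{certificate} if every loose pattern $H$ satisfies
\[
 \alpha(H,X+Y)\ \ge\ \Lambda(H):=a_X\cdot\#\{\text{sources}\}+\sum_{\text{sinks}}Y[k].
\]
It is a \emph{weak certificate} if this holds whenever all indices are $0$ or $1$.
\end{definition}

The next definition gives the conditions under which sinks of other indices can be removed. They play the part of Chatwin's exclusion of pairs that are too small or too large.

\begin{definition}
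Call $w$ \emph{heavy} if $c/v\ge\max\{0,a/t,b/u\}$. A heavy vector is \emph{low} if $c\ge2b$. It is \emph{high} if $a\ge0$, $c\ge(v-1)a$, and $w[k]\ge\omega[k]a$ for all integers $k\le-1$.
\end{definition}

\begin{lemma}\label{lem:types}
Let $\sigma$ be nonterminal. (i) If $w'$ is low, then its lift $w$ is high. (ii) If $w'$ is high and $v\ge2$, then $w$ is low.
\end{lemma}
\pf In both cases $w'$ is heavy. By \eqref{eq:det}, $tc\ge va$ and $v'a\ge tc'$. Hence
\[
 \frac cv\ge\frac at\ge\frac{c'}{v'}\ge\max\Bigl\{0,\frac{a'}{t'}\Bigr\}=\max\Bigl\{0,\frac bu\Bigr\},
\]
so $w$ is heavy and $a\ge0$.

(i) We have $e=c'-b'\ge c'/2\ge0$, so $c\ge(v-1)a$ and $a=c'+he\ge c'$. Also $b\le uc'/v'\le(u-1)c'$. For $j\ge1$,
\[
 w[-j]-\omega[-j]a=\bigl((u-2)a+2e-b\bigr)+(j-1)\bigl((u-1)a+e-b\bigr).
\]
Each of the two large brackets is at least $(u-1)c'-b\ge0$.

(ii) If $h=0$, then $a=c'\ge(v'-1)a'=(t-1)a'$. If $h\ge1$, then \eqref{eq:idx} gives $a=w'[-h]\ge ta'$. So $a\ge(t-1)a'$ in either case. Likewise $a+e=w'[-h-1]\ge(t-d)a'$. Therefore
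\[
 c=(v-2)a+(a+e)\ge\bigl((v-2)(t-1)+t-d\bigr)a'=2a'=2b.
\]
\done

In the next lemma the two members of the pair exchange roles.

\begin{lemma}\label{lem:lift}
Let $\sigma$ be nonterminal and let $(X',Y')$ be a certificate for $\sigma'$. Let $X$ be the lift of $Y'$, and let $Y$ be the lift of $X'$. If $X$ is high, then $(X,Y)$ is a weak certificate for $\sigma$. Moreover, with $w=X+Y=(a,b,c)$,
\begin{equation}\label{eq:value}
 S(X)+D(Y)=s_vc+S'(X')+D'(Y').
\end{equation}
\end{lemma}
\pf Equation \eqref{eq:value} follows from \eqref{eq:tot}. Let $H$ be a loose pattern with $m_t$ sources, $m_u$ $U$-rows, $m_v$ $V$-rows, and no other sinks. Consider the components of the subgraph on the sources and $V$-rows. A component with $p$ sources and $k$ $V$-rows is connected and has at most $vk$ edges, so $p\le(v-1)k+1$. Call it \emph{full} if equality holds. A full component has exactly $vk$ edges, so at most $t+kd$ edges join it to $U$-rows.

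Form $H'$ by deleting the components that are not full and contracting each full one to a sink of index $k-h$. The $U$-rows are its sources. By \eqref{eq:idx}, $H'$ is a loose pattern for $\sigma'$, and $w'=X'+Y'$ gives a contracted component the weight $pa-kc$.

Given an independent set $I'$ of $H'$, take the $U$-rows in $I'$, the sources of the components in $I'$, and the $V$-rows of all other components, full or not. This set is independent in $H$ and has weight $m_vc+w'(I')$. Hence
\[
 \alpha(H,w)\ge m_vc+\Lambda'(H')=m_vc+m_ub_Y+\sum_{\text{full}}(pa_X-kc_X).
\]
A component that is not full has $p\le(v-1)k$, and so $pa_X-kc_X\le0$ because $X$ is high. Extending the sum to all components gives
\[
 \alpha(H,w)\ge m_vc+m_ub_Y+m_ta_X-m_vc_X=\Lambda(H).
\]
\done

\begin{lemma}\label{lem:extend}
A weak certificate $(X,Y)$ with $X$ high and $Y$ low is a certificate.
\end{lemma}
\pf Let $H$ be a loose pattern. Delete the sinks of index $k\ge2$. This does not decrease $\Lambda$, because $Y[k]\le0$ for such $k$ when $Y$ is low.

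Next, place each sink of index $k\le-1$ in the independent set, and delete it with its neighbors. This gains weight $X[k]+Y[k]$ and decreases $\Lambda$ by at most $\omega[k]a_X+Y[k]$, which is no larger. Apply the weak certificate to what remains.
\done

\begin{proposition}\label{prop:lower}
For every pattern $G$ of shape $\sigma$ and every $w$, $\alpha(G,w)\ge M(w)$. If $v\ge2$, the same holds for every loose pattern with $s_t$ sources and with $s_u+s_v$ sinks whose indices sum to $s_u$.
\end{proposition}
\pf For the graphs in question the sources weigh $S$ in total, the sinks weigh $D$, and $\Lambda=S(X)+D(Y)$ for any pair $(X,Y)$. So we may assume $M>\max\{0,S,D\}$. Let $i$ be least with $L_i=M$. Then $L_i>L_{i-1}$ and \eqref{eq:alt} give
\[
 s_{v,i}c_i>\max\{0,S_i,D_i\}.
\]
Thus $c_i>0>b_i$. Also $a_i/t_i<c_i/v_i$, because $n_{v,i}\le n_{t,i}$.

At level $i$ split $w_i$ into $X=(0,b_i,0)$ and $Y=(a_i,0,c_i)$. Then $X$ is high and $Y$ is low. The pair is a certificate: take all sinks of index $k\le0$, and observe that $w_i[k]\ge Y[k]$ for $k\le0$, while $Y[k]=(1-k)c_i\le0$ for $k\ge1$. Its value $S_i(X)+D_i(Y)$ is $s_{v,i}c_i$.

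Now lift the pair one level at a time. By Lemmas \ref{lem:types}, \ref{lem:lift} and \ref{lem:extend}, at each level with $v_j\ge2$ we again obtain a certificate with first member high and second member low. Only level $0$ can have $v=1$, and there Lemmas \ref{lem:types}(i) and \ref{lem:lift} still give a weak certificate. At level $0$ the members sum to $w$, and by \eqref{eq:value} the value is $L_i$.
\done

\section{Analysis of the Canonical Pattern}\label{sec:upper}

\subsection{Folding the chains}

For nonterminal $\sigma$, call $w$ \emph{foldable} if $a\ge0$ and either
\[
 c\ge(v-1)a,\qquad\text{or}\qquad h=0\ \text{ and }\ a\ge(t-1)b.
\]

\begin{lemma}\label{lem:fold}
Let $H'$ be a spanning subgraph of $G^*(\sigma')$, and let $H$ be the subgraph of $G^*(\sigma)$ formed by its edges and the chains. If $w$ is foldable, then $\alpha(H,w)\le s_vc+\alpha(H',w')$.
\end{lemma}
\pf Call a chain \emph{selected} by an independent set $I$ if $I$ contains all its $T$-rows. A selected $k$-chain contributes $kc+w'[k-h]$ to $w(I)$. The selected chains and the $U$-rows in $I$ form an independent set of $H'$. So it suffices to find a heaviest $I$ to which each unselected $k$-chain contributes at most $kc$.

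Suppose $c\ge(v-1)a$. If $I$ contains $j$ of the $V$-rows of an unselected chain, then it omits at least $(v-1)j+1$ of its $T$-rows. This is clear for $j=0$. For $j\ge1$ it holds because those $V$-rows and their neighbors span a forest with $vj$ edges. The contribution is therefore at most $(v-1)(k-j)a+jc\le kc$.

Suppose instead that $h=0$ and $a\ge(t-1)b$. An unselected $0$-chain contributes nothing. If $I$ omits the $V$-row of a $1$-chain, add to $I$ any missing $T$-row of that chain and remove its at most $t-1$ neighbors in $U$. The weight does not decrease. After these changes, every unselected $1$-chain contributes exactly $c$.
\done

\subsection{Flat weight vectors}

Call $w\ge0$ \emph{flat} if $\alpha(G^*,w)=\max\{S,D\}$. We need two observations.
\begin{enumerate}
\item[(F1)] A balanced $w\ge0$ is flat exactly when $G^*$ has a nonnegative filling with row sums $w$. So the balanced flat vectors form a convex cone, which contains $\omega$.
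\item[(F2)] If $w$ is balanced and flat, then so long as the weights stay nonnegative, it remains flat when no sink weight is increased, and also when no sink weight is decreased, with $a$ fixed. In the first case $\alpha$ stays at most $S$. In the second it rises by no more than $D$ does.
\end{enumerate}

\begin{lemma}\label{lem:flat}
Let $w\ge0$ be balanced and oriented. Then $w$ is flat if $\sigma$ is terminal. For nonterminal $\sigma$, it is flat if $v\ge2$, $c\le(v-1)a$, and at least one of $h\ge1$, $u\ge v$, $a\le(t-1)b$ holds.
\end{lemma}
\pf We use induction on $N$. The case $a=0$ is trivial, so scale to $a=1$. If $s_v=0$, then $w$ agrees with $\omega/t$ on all rows. Otherwise $w$ lies on the segment from $\omega/t$ to $(1,0,s_t/s_v)$, along which $b$ decreases and $c$ increases. By (F1) it suffices to find a flat point of the segment at or beyond $w$.

If $\sigma$ is terminal, the far endpoint is flat: give each staircase edge its overlap length divided by $s_v$, and give all other edges $0$.

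Let $\sigma$ be nonterminal. The point of the segment with $c=v-1$ has $b=r/s_u\ge u/u'$, because $us_u=u's_u'+v's_v'\le u'r$. If $h\ge1$, then $u'\le2v'-t\le u(v'-1)$. If $h=0$ and $u\ge v$, then $u'=v(t-1)\le u(v'-1)$. In these two cases that point has $(v'-1)b\ge1$. Thus, under any of the three hypotheses, $w$ satisfies
\[
 c\le v-1\qquad\text{and}\qquad(v'-1)b\ge1.
\]
Replace $w$ by the last point of the segment satisfying both. Then either $c=v-1$, or $h=0$ and $(t-1)b=1$. So $w$ is foldable, $e\le0$, and $he=0$.

The vector $w'=(b,1-e,1)$ is nonnegative, balanced and oriented. It has $c'\le(v'-1)a'$, and $u'\ge v'\ge2$. By induction it is flat. Lemma \ref{lem:fold} gives $\alpha(G^*,w)\le s_vc+S'=D$.
\done

\begin{proposition}\label{prop:upper}
If $w$ is oriented, then $\alpha(G^*,w)\le M(w)$.
\end{proposition}
\pf We use induction on $N$. If $a\le0$, then $\alpha=s_ub^++s_vc^+$, which is one of $0$, $L_0$, $D$. If $c\le0$, then $b\le0$ and $\alpha=S^+$. So assume $a=1$ and $c>0$.

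Put $w^+=(1,b^+,c)$, which has the same $\alpha$ as $w$. If $w^+$ is flat, then $\alpha$ is one of $S$, $D$, $L_0$, and we are done. By (F2) applied to $\omega/t$, this is so if $s_v=0$, if $c\le v/t$, or if $b\ge u/t$. Assume then that $s_v>0$, $c>v/t$ and $b^+<u/t$.

If $\sigma$ is nonterminal and $w$ is foldable, then $w'$ is oriented by \eqref{eq:det}. Lemma \ref{lem:fold} and induction give $\alpha\le s_vc+M'\le M$.

Otherwise either $\sigma$ is terminal, or else $c<v-1$ and one of $h\ge1$, $(t-1)b>1$ holds. Make $w^+$ balanced, by raising its second coordinate if $D(w^+)\le S$ and by lowering its third if not. The second coordinate stays below $u/t$ and the third stays above $v/t$. The resulting vector satisfies the hypotheses of Lemma \ref{lem:flat}, so it is flat. By (F2), $w^+$ is flat.
\done

Propositions \ref{prop:lower} and \ref{prop:upper} combine as follows.

\begin{theorem}\label{thm:alpha}
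For every oriented $w$ and every pattern $G$ of shape $\sigma$,
\[
 \alpha(G^*,w)=M(w)\le\alpha(G,w).
\]
\end{theorem}

\section{The Canonical Pattern Is Optimal for Any Row Sums}\label{sec:opt}

\subsection{Proof of optimality}

\begin{theorem}\label{thm:main}
Consider any oriented filling of any pattern of shape $\sigma$. Let $\theta$ be its smallest piece, and let $\rho_T,\rho_U,\rho_V$ be its three vectors of row sums. Then $G^*(\sigma)$ has a filling with all pieces at least $\theta$ whose row sums satisfy
\[
 \rho_T^*\prec\rho_T,\qquad\rho_U^*\prec\rho_U,\qquad\rho_V^*\prec\rho_V.
\]
\end{theorem}
\pf Subtracting $\theta$ from every piece, assume $\theta=0$. Let $G$ be the given pattern, with its rows identified with those of $G^*$. Let $\rho$ be the full vector of row sums and $\Omega$ the sum of all pieces.

Let $\Pi$ be the polytope of vectors satisfying the three majorizations. Let $C$ be the polyhedral cone of row-sum vectors of nonnegative fillings of $G^*$. Suppose they are disjoint. Then some vector $p$ has $\langle p,\cdot\rangle\le0$ on $C$ and $\langle p,\cdot\rangle>0$ on $\Pi$. The first condition says that $p_i+p_j\le0$ for each edge $ij$ of $G^*$. So for every real $\tau$ the set
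\[
 I_\tau=\{\text{sources }i:p_i>\tau\}\cup\{\text{sinks }j:p_j>-\tau\}
\]
is independent in $G^*$. Let $q\in\Pi$ be the rearrangement of $\rho$, within each matrix, that is ordered oppositely to $p$. For $K>\max|p_i|$,
\[
 \int_{-K}^K\bigl(q(I_\tau)-\Omega\bigr)\,d\tau=\langle p,q\rangle>0.
\]
Hence some $I=I_\tau$ has $q(I)>\Omega$. Within each matrix, $I$ consists of rows with the smallest values of $q$.

Define $w=(a,b,c)\ge0$ by giving each matrix the largest value of $q$ on its rows in $I$, or $0$ if there are none. (If $s_v=0$, take $c$ large enough that $w$ is oriented.) Then $q\le w$ on $I$ and $q\ge w$ off $I$. Any independent set $J$ of $G$ has $\rho(J)\le\Omega$, and so
\[
 \Omega-w(J)\ge\rho(J)-w(J)\ge\sum_{\text{rows}}\min\{0,\rho-w\}=q(I)-w(I)>\Omega-w(I).
\]
Thus $\alpha(G,w)<w(I)\le\alpha(G^*,w)$. By Theorem \ref{thm:alpha}, $w$ is not oriented. In particular $s_v>0$.

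Let $\xi,\eta,\zeta$ be the fractions of the $T$-, $U$-, $V$-rows that lie in $I$, and put $\mu=(\eta n_u+\zeta n_v)/n_t$. No edge has both ends in $I$, so $\xi+\mu\le1$. Every weight vector $\tilde w=(\tilde a,\tilde b,\tilde c)$ satisfies the identity
\begin{equation}\label{eq:cov}
 \tilde w(I)=\xi S(\tilde w)+\mu D(\tilde w)+\frac{n_un_v}{n_t}(\zeta-\eta)\Bigl(\frac{\tilde c}{v}-\frac{\tilde b}{u}\Bigr).
\end{equation}
Since $w(I)>\alpha(G,w)\ge\max\{S(w),D(w)\}$, the last term is positive for $\tilde w=w$. As $w$ is not oriented, $\zeta<\eta$.

Finally, let $\tilde w$ be the vector of mean row sums of the given filling. It is oriented and has $S=D=\Omega$, so \eqref{eq:cov} gives $\tilde w(I)\le\Omega$. But $q(I)\le\tilde w(I)$, since $I$ takes the smallest values in each matrix. This contradicts $q(I)>\Omega$.
\done

Only a constant vector is majorized by a constant vector. So Theorem \ref{thm:main} shows that every 3M-DAP has an optimal solution on $G^*$.

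More generally, fix $\theta$ and charge each row a convex penalty, possibly infinite, that depends on its matrix and its row sum. No oriented filling with pieces at least $\theta$ can then do better than the fillings of $G^*$. If $v\ge2$ and $s_v>0$, the canonical patterns for the two labelings of $U$ and $V$ together cover all fillings.

\subsection{Row sums with tolerances}

\begin{corollary}\label{cor:tol}
Let $\underline{x}\le\overline{x}$ be oriented weight vectors, and put
\[
 y=(\overline{x}_t,\underline{x}_u,\underline{x}_v),\qquad z=(\underline{x}_t,\overline{x}_u,\overline{x}_v).
\]
Assume the necessary conditions $D(y)\le S(y)$ and $S(z)\le D(z)$. Among all fillings whose row sums lie between $\underline{x}$ and $\overline{x}$, the maximum of the smallest piece is attained on $G^*$ and equals
\[
 \min_{-1\le i\le N}\frac{\min\{S(y)-L_i(y),\ D(z)-L_i(z)\}}{n_{u,i}},\qquad\text{where }n_{u,-1}=n_t.
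\]
In particular, a 3M-DAP with row sums $x$ has $f(P)=x_{u,N}/u_N$.
\end{corollary}
\pf A pattern $G$ has such a filling with all pieces at least $\theta$ if and only if
\[
 \alpha(G,y-\theta\omega)\le S(y-\theta\omega)\qquad\text{and}\qquad\alpha(G,z-\theta\omega)\le D(z-\theta\omega).
\]
Indeed, these inequalities force the shifted upper bounds to be nonnegative, and they are then the conditions of Theorem \ref{thm:hoff} for sets of sinks and of sources, respectively.

Both shifted vectors are oriented. By Theorem \ref{thm:alpha}, some pattern qualifies if and only if $G^*$ does, and for $G^*$ we may replace $\alpha$ by $M$. By \eqref{eq:bal}, $L_i(\omega)=n_t-n_{u,i}$, while $S(\omega)=D(\omega)=n_t$. Solving the inequalities for $\theta$ gives the formula.

If $\underline{x}=\overline{x}=x$, then by \eqref{eq:bal} the terms of the minimum are $x_t/t$ and the ratios $x_{u,i}/u_i$. They are nonincreasing, because $x_{u,i}/u_i\le x_{t,i}/t_i=x_{u,i-1}/u_{i-1}$.
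\done

\section{Complexity}

Like Chatwin, we count arithmetic operations at unit cost. The following bound on the depth is essentially his; we include a short proof.

\begin{lemma}\label{lem:depth}
If $t=u=v=2$, then $N=O(\log n_t)$. Otherwise $N=O(\log\log n_t)$.
\end{lemma}
\pf In the first case all degrees remain $2$, and $s_t''=s_u'\le\min\{r,s_v\}\le s_t/2$.

For the second, at a level with $v\ge2$ we have $t'=u$, $v'\ge t$ and $u'-1\ge(t-1)(v-1)$. Applying these three times shows that $\pi_i=(t_i-1)(u_i-1)(v_i-1)$ satisfies $\pi_{i+3}\ge\pi_i^2$ for $i\ge1$. Unless $t=u=v=2$ we have $\pi_1\ge2$, and always $\pi_i\le n_t^3$.
\done

So the formula of Corollary \ref{cor:tol} takes $O(N+1)$ operations to evaluate. Chatwin's algorithm rebuilds the whole solution at every level. We avoid this by showing that all pieces larger than the minimum can be placed on one forest.

\begin{theorem}\label{thm:time}
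The pattern $G^*$, and an optimal solution of any 3M-DAP, can be constructed in time $\Theta(n_t)$.
\end{theorem}
\pf Work from level $0$ to level $N$. Each current row holds a linked list of its unused positions in the original matrices. At a nonterminal level, create each chain edge by removing a position from two lists and pairing them. Then concatenate the lists of the $T$-rows in each chain, and pass on the collection of $U$-rows unchanged.

This takes constant time for each edge created and for each $0$-chain. A $0$-chain becomes a $V$-row at the next level, so it can be charged to an edge created there. The terminal level takes time $O(n_{t,N})$. Each edge is created once, so the total is $O(n_t)$.

Let $F$ be the spanning subgraph of $G^*$ formed by the chain edges of all levels and the staircase, if there is one. Replacing vertices of a forest by trees gives a forest, so $F$ is a forest. Put $\theta=f(P)$ and $w=x-\theta\omega$. By Corollary \ref{cor:tol}, every reduced problem $P_i$ has value $\theta$. Every $w_i$ is nonnegative, balanced and oriented, and $b_N=0$.

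We claim that $w_i$ is foldable for $i<N$. If not, then at level $i$ we have $c<(v-1)a$, and either $h\ge1$ or $a<(t-1)b$. Hence $v\ge2$, and $s_ub=s_ta-s_vc>ra>0$. For small $\varepsilon>0$, Lemma \ref{lem:flat} then applies to $w_i-\varepsilon\omega_i$. By (F1), $f(P_i)\ge\theta+\varepsilon$, a contradiction.

At level $N$ the staircase alone carries the row sums $w_N$; if $s_{v,N}=0$, these are all zero. Repeated use of Lemma \ref{lem:fold} therefore gives $\alpha(F,w)\le L_{N-1}+S_N=S$. By Theorem \ref{thm:hoff}, $F$ carries nonnegative edge values with row sums $w$. On a forest these are determined by the row sums, and are found in linear time by removing leaves. Give the other edges the value $0$ and add $\theta$ to every edge.
\done

\section{Further Results for Muffin Problems}

Let $m>s$. A \emph{$\theta$-allocation} hands out all $m$ muffins in pieces of size at least $\theta$. We place no condition on the shares or on the numbers of pieces.

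For $\theta\le1/3$ the shares can be equal (Cui et al., 2018). For $1/2<\theta\le1$ no muffin can be cut, and the fairest shares are $\lfloor m/s\rfloor$ and $\lceil m/s\rceil$. For the remaining range, put $n=\lceil2m/s\rceil-1\ge2$ and take the shape
\[
 t=2,\quad u=n+1,\quad v=n,\quad s_t=m,\quad s_u=2m-ns,\quad s_v=s-s_u.
\]

\begin{theorem}\label{thm:muffin}
Let $m>s$ and $1/3<\theta\le1/2$. There is a $\theta$-allocation with pattern $G^*$ whose vector of shares $y^*$ is majorized by the vector of shares of every $\theta$-allocation. It is determined, up to order, by
\begin{equation}\label{eq:lorenz}
 \sum_{j=1}^s(z-y_j^*)^+=M\bigl(1-2\theta,\ z-(n+1)\theta,\ z-n\theta\bigr)-m(1-2\theta)\qquad(z\ge0).
\end{equation}
It has at most $N+2=O(\log\log m)$ distinct entries.
\end{theorem}
\pf Let $w$ be the weight vector in \eqref{eq:lorenz}. It is oriented for $z\ge0$. Call the amount by which a piece exceeds $\theta$ its \emph{excess}.

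Consider any $\theta$-allocation, with shares $y$. No muffin has three pieces. After halving the uncut muffins, each has exactly two pieces and total excess $a=1-2\theta$. Give a student with $n+k$ pieces the index $k$, and hence the weight $z-(n+k)\theta$. This defines a loose pattern whose indices sum to $s_u$.

Let $I$ be an independent set consisting of muffins $A$ and students $B$. The students in $B$ receive total excess at most $(m-|A|)a$, so
\[
 \sum_j(z-y_j)^+\ge\sum_{j\in B}(z-y_j)\ge w(B)-(m-|A|)a=w(I)-S.
\]
By Proposition \ref{prop:lower}, $\sum_j(z-y_j)^+\ge M(w)-S$.

Now choose a $\theta$-allocation with pattern $G^*$ that minimizes the sum of the squared shares. Let $y^*$ be its shares and put $B=\{j:y_j^*<z\}$. Every muffin in $\Gamma(B)$ gives all its excess to $B$, since otherwise moving a little excess into $B$ would reduce the sum of squares. Hence, by Proposition \ref{prop:upper},
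\[
 \sum_j(z-y_j^*)^+=w(B)-a|\Gamma(B)|\le\alpha(G^*,w)-S\le M(w)-S.
\]
This proves \eqref{eq:lorenz} and the majorization, the case $z<0$ being trivial.

The distinct shares are the breakpoints of \eqref{eq:lorenz} as a function of $z$. Since $S\ge0$, its right side is a maximum of $N+3$ affine functions, so there are at most $N+2$ breakpoints. Lemma \ref{lem:depth} applies with $u\ge3$.
\done

For example, when $(m,s)=(11,5)$ we have $N=1$, and \eqref{eq:lorenz} reads
\[
 \sum_j(z-y_j^*)^+=\max\{0,\ 2z+6\theta-7,\ 3z+10\theta-11,\ 5z-11\}.
\]
This vanishes at $z=11/5$ exactly when $\theta\le13/30$. For $\theta=0.45$ its breakpoints give the shares $(2.15,2.15,2.2,2.25,2.25)$. To obtain them, halve one muffin and cut the other ten into pieces $0.45$ and $0.55$. Two students each take a half and three pieces of size $0.55$, one takes four pieces of size $0.55$, and two each take five pieces of size $0.45$. No other $0.45$-allocation has a larger least share, a smaller greatest share, or a smaller variance.

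\section*{References}

\begin{description}[noitemsep]
\item Chatwin, R. E., 2019. An optimal solution for the muffin problem. arXiv:1907.08726.
\item Chen, J., I. A. Kanj, and W. Jia, 2001. Vertex cover: further observations and further improvements. \textit{Journal of Algorithms}, \textbf{41}, 280--301.
\item Cui, G., J. P. Dickerson, N. Durvasula, W. Gasarch, E. Metz, J. Prinz, N. Raman, D. Smolyak, and S. H. Yoo, 2018. A muffin-theorem generator. \textit{FUN 2018}, LIPIcs \textbf{100}, 15:1--15:19.
\item Frank, A. and K. Murota, 2018. Discrete decreasing minimization, Part II: Views from discrete convex analysis. arXiv:1808.08477.
\item Fujishige, S., 1980. Lexicographically optimal base of a polymatroid with respect to a weight vector. \textit{Mathematics of Operations Research}, \textbf{5}, 186--196.
\item Gasarch, W., E. Metz, J. Prinz, and D. Smolyak, 2020. \textit{Mathematical Muffin Morsels: Nobody Wants a Small Piece}. World Scientific.
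\item Hajek, B., 1985. Extremal splittings of point processes. \textit{Mathematics of Operations Research}, \textbf{10}, 543--556.
\item Hoffman, A. J., 1960. Some recent applications of the theory of linear inequalities to extremal combinatorial analysis. \textit{Proceedings of Symposia in Applied Mathematics}, \textbf{10}, 113--127.
\item Jordan, W. C. and S. C. Graves, 1995. Principles on the benefits of manufacturing process flexibility. \textit{Management Science}, \textbf{41}, 577--594.
\item Marshall, A. W., I. Olkin, and B. C. Arnold, 2011. \textit{Inequalities: Theory of Majorization and Its Applications}. Second Edition. Springer.
\item Megiddo, N., 1974. Optimal flows in networks with multiple sources and sinks. \textit{Mathematical Programming}, \textbf{7}, 97--107.
\item Simchi-Levi, D. and Y. Wei, 2012. Understanding the performance of the long chain and sparse designs in process flexibility. \textit{Operations Research}, \textbf{60}, 1125--1141.
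\end{description}

\end{document}
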